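\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pf}{\noindent{\bf Proof.~}}
\newcommand{\stopp}{\hfill$\blacksquare$\medskip}
\newcommand{\stopl}{\hfill$\blacktriangleright$\medskip}

\begin{document}

\begin{center}
{\Large\bf Optimal Cloning of Unitary and Isometric\\[3pt] Quantum Channels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
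\end{center}

\begin{abstract}\noindent
We study the conversion of $n$ queries to an unknown quantum channel into $n+k$
parallel uses of it. For unitary gates on $\C^d$ we find the exact optimal
entanglement fidelity for $k=1$ and all $n,d$, and the exact optimal postselected
fidelity for all $n,k,d$. In large dimension the fidelity is close to
$\min(1,n/d^2)^k$ when $k$ is fixed. When $k$ grows, it passes from $0$ to $1$ at
the sharp threshold $n=d^2+2d\sqrt{k}$. Next, we treat isometries $\C^d\to\C^D$ with
$D>d$. Here the dependence on $k$ is linear: infidelity $\varepsilon$ costs
$\Theta(d^2+kd(D-d)/\varepsilon)$ queries. As a by-product, we show that no number of
queries produces even one additional use with a small error in the diamond distance.
\end{abstract}

\tableofcontents

\section{Introduction}

Approximate cloning is the quantitative side of the no-cloning theorem \cite{WZ}.
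One is given $n$ copies of an unknown quantum object and has to imitate $n+k$ copies
as well as possible. For pure states in $\C^D$ the problem was solved exactly by
Werner \cite{W}: infidelity $\varepsilon$ requires $n=\Theta(kD/\varepsilon)$. For
mixed states of rank at most $r$ the answer $\Theta(krD/\varepsilon)$ was recently
obtained in \cite{FGSS,JSO}. In both cases one additional copy costs as much as
learning the state.

For channels, copies are replaced by queries, and two figures of merit are in use.
The entanglement fidelity compares the Choi states and describes the performance on
a typical input. The diamond distance describes the performance on the worst input.

Most of what is known concerns unitary gates on $\C^d$ and the entanglement fidelity.
Chiribella, D'Ariano and Perinotti \cite{CDP} posed the problem and solved the case
$n=k=1$. Bisio, D'Ariano, Perinotti and Sedl\'ak \cite{BDPS} showed that parallel
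queries suffice and reduced the general case to a finite optimization problem. It was
then discovered, for phase gates in \cite{DSS} and for all gates of a fixed dimension
in \cite{CYH}, that $k$ may grow almost as fast as $n^2$, but not faster. Adhikari,
Quintino and Studzi\'nski \cite{AQS} solved further cases with one query, namely
$d=2$ with any $k$ and $k=2$ with any $d$, and found the one-query asymptotics. Thus
the explicit solutions in these works have $n=1$, while the sharp results for large
$n$ keep $d$ fixed.

General channels were considered by Sekatski, Guryanova, Kothakonda and Skotiniotis
\cite{SGKS}. They excluded superlinear rates for several noisy families, and also for
unitary gates tested on the worst input. Fanizza, Grinko, Scharnhorst and Spilecki
\cite{FGSS} pointed out that even the unitary case is not fully understood. They asked
whether channels are as hard to clone as to learn, and whether cloning has a
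Heisenberg-to-classical transition like the one found for tomography in \cite{CGOYZ}.
Their formulation uses the diamond distance. We settle the problem in this distance
for every Kraus rank. For the entanglement fidelity we answer both questions
affirmatively for channels of Kraus rank one, that is, for unitaries and isometries.
For higher Kraus rank and the entanglement fidelity we obtain only an upper bound on
the number of queries.

\medskip
Unitary gates are special for an algebraic reason. The top antisymmetrizer on
$(\C^d)^{\otimes d}$ has rank one, so a full column of a Young diagram contributes
only the phase $\det U$ and needs no queries. Shorter columns are related to each
other by the duality $(\Lambda^k\C^d)^*\cong\det^{-1}\otimes\,\Lambda^{d-k}\C^d$. The
first fact underlies the protocol of \cite{CYH}, and the second one underlies the
complex conjugation protocol of \cite{MSM}. Together they allow us to express the
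optimal fidelity through the number of full columns in a random word.

\medskip
Throughout the paper $D\geq d\geq 2$ and $n,k\geq 1$ are integers, and $m:=n+k$.
Fidelity always means the squared overlap. The letter $C$ stands for positive absolute
constants, which may differ from line to line.

\medskip
Here is the plan of the paper.

Section \ref{sec2} collects the facts on representations and tableaux that we need and
defines the cloning fidelities. The {\em polynomial fraction} of a tensor product is
introduced in subsection \ref{ss21}.

Section \ref{sec3} studies polynomial fractions. Two extremal properties are proved in
subsections \ref{ss31} and \ref{ss32}. They are what makes the optimization problem
of \cite{BDPS} tractable. In subsection \ref{ss33} we estimate the number of full
columns in a random word.

Section \ref{sec4} starts with upper bounds on the fidelity (subsection \ref{ss41})
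and a construction of cloners (subsection \ref{ss42}). The main results are in
subsection \ref{ss43}. Theorem \ref{th-exact} gives the exact fidelities for unitary
gates, and theorem \ref{th-thr} gives the threshold $n=d^2+2d\sqrt k$.

Subsection \ref{ss44} deals with the worst input. By theorem \ref{th-diam}, the best
fidelity that can be guaranteed for one additional use is $(n+1)/(d(n+d))$, which is
less than $1/d$ for all $n$.

The second main result, theorem \ref{th-iso} in subsection \ref{ss45}, determines the
query complexity for isometries. The growth in $k$ changes from $\sqrt k$ to $k$ as soon
as $D$ exceeds $d$.

\medskip
Remarks and proofs of auxiliary lemmas end with $\blacktriangleright$. All other
proofs end with $\blacksquare$.

\section{Preliminaries}\label{sec2}

The material of the first two subsections is standard, see \cite{Fu,Mac}.

\subsection{Representations of unitary groups}\label{ss21}

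A {\em signature} is a non-increasing sequence $\nu=(\nu_1,\dots,\nu_d)$ of integers.
We put $|\nu|:=\sum_i\nu_i$. The signature labels an irreducible representation
$S_\nu$ of $U(d)$ of dimension
\begin{equation}\label{weyl}
d_\nu=\prod_{i<j}\frac{x_i-x_j}{j-i},\qquad x_i:=\nu_i+d-i .
\end{equation}
Adding an integer $h$ to all entries gives $S_{\nu+h}=\det^h\otimes\, S_\nu$.

Signatures with $\nu_d\geq0$ are partitions, and their representations are called
polynomial. The notation $\lambda\vdash m$ always refers to partitions with at most $d$
rows. For a partition $\lambda$ we also regard $S_\lambda$ as a Schur functor and put
$D_\lambda:=\dim S_\lambda(\C^D)$. Let $c(\square)=j-i$ be the content of the box in
row $i$ and column $j$. The hook-content formula gives
\begin{equation}\label{hook}
\frac{D_\lambda}{d_\lambda}=\prod_{\square\in\lambda}\frac{D+c(\square)}{d+c(\square)} .
\end{equation}

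By Schur--Weyl duality,
$(\C^d)^{\otimes m}=\bigoplus_{\lambda\vdash m}S_\lambda\otimes[\lambda]$, where the
$[\lambda]$ are irreducible representations of the symmetric group. Let $Q_\lambda$ be
the projectors onto the summands. The numbers
\[
p_\lambda:=d^{-m}\,\mathrm{tr}\,Q_\lambda=d^{-m}d_\lambda\dim[\lambda]
\]
form a probability distribution.

Let $N^\kappa_{\lambda\nu}$ be the multiplicity of $S_\kappa$ in
$S_\lambda\otimes S_\nu$. Put
\begin{equation}\label{frac}
\pi(\kappa|\lambda,\nu):=\frac{N^\kappa_{\lambda\nu}\,d_\kappa}{d_\lambda d_\nu},\qquad
a(\lambda,\nu):=\sum_{\kappa_d\geq0}\pi(\kappa|\lambda,\nu),\qquad
A_m(\nu):=\sum_{\lambda\vdash m}p_\lambda\,a(\lambda,\nu).
\end{equation}
We call $a(\lambda,\nu)$ the {\em polynomial fraction} of $S_\lambda\otimes S_\nu$. It
is the share of the dimension taken by the polynomial constituents. Likewise,
$A_m(\nu)$ is the polynomial fraction of $(\C^d)^{\otimes m}\otimes S_\nu$.

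For $k\geq0$ write $k=hd-j$ with $0\leq j<d$, so that $h=\lceil k/d\rceil$. The
{\em balanced signature} of size $-k$ is
\begin{equation}\label{omega}
\omega_k:=(1^j,0^{d-j})-h,\qquad S_{\omega_k}=\det\nolimits^{-h}\otimes\,\Lambda^j\C^d .
\end{equation}
The dual of $S_{\omega_k}$ is labelled by the partition
$\alpha_k:=(h^{d-j},(h-1)^j)$ of $k$.

\subsection{Words and tableaux}\label{ss22}

Words are taken over the alphabet $\{1,\dots,d\}$. The Robinson--Schensted
correspondence assigns to a word $w$ a semistandard insertion tableau, whose shape we
denote by $\sh(w)$. The word $d,d-1,\dots,1$ is called the {\em full column}. We use
three facts.

\begin{enumerate}
\item[(W1)] A uniformly random word of length $m$ has shape $\lambda$ with probability
$p_\lambda$. Given the shape, its insertion tableau is uniformly distributed.
\item[(W2)] Let $w$ and $z$ be independent words whose insertion tableaux are uniformly
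distributed with shapes $\lambda$ and $\mu$. Then the concatenation $wz$ has shape
$\kappa$ with probability $\pi(\kappa|\lambda,\mu)$. This is the Littlewood--Richardson
rule in the form of \cite[section 5.1]{Fu}.
\item[(W3)] The number $\sh(w)_d$ is the largest number of disjoint subsequences of $w$
equal to the full column. This is a special case of Greene's theorem \cite{Gr}, see
\cite[section 3.1]{Fu}.
\end{enumerate}

\subsection{Cloners and their fidelities}\label{ss23}

We equip every space of linear maps with the inner product
$\langle X,Y\rangle=\mathrm{tr}(X^\dagger Y)/N$, where $N$ is the dimension of the
domain. An isometry is then a unit vector, namely its Choi state.

Let $V:\C^d\to\C^D$ be an isometry, distributed according to the $U(D)$-invariant
probability measure. For functions of $V$ we denote the pointwise norm by $|\cdot|$ and
the $L^2$ norm by $\|\cdot\|$. A {\em polynomial} is a polynomial in the entries of
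$V$, not involving their complex conjugates. The target of cloning is
\[
v(V):=V^{\otimes m}\in\cH:=\mathrm{Hom}(\C^d,\C^D)^{\otimes m}.
\]

A {\em cloner} is a quantum circuit with input $(\C^d)^{\otimes m}$ and output
$(\C^D)^{\otimes m}$ which makes at most $n$ queries to $V$. The queries may be
adaptive and controlled. After purification the circuit becomes an isometry
\[
f(V):(\C^d)^{\otimes m}\to(\C^D)^{\otimes m}\otimes\cG ,
\]
where the space $\cG$ is discarded. As always in the polynomial method \cite{BBCMW},
$f$ is a polynomial of degree at most $n$ with values in $\cH\otimes\cG$. The
entanglement fidelity of the cloner at $V$ is $|\langle v,f\rangle|^2$, where
$\langle v,f\rangle\in\cG$ is the partial inner product.

\begin{defin}
The optimal fidelity and the optimal postselected fidelity are
\[
F_{d,D}(n,k):=\sup_{\text{\rm cloners}}\|\langle v,f\rangle\|^2,\qquad
\Fb_{d,D}(n,k):=\sup_{f}\frac{\|\langle v,f\rangle\|^2}{\|f\|^2}.
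\]
The second supremum is taken over all spaces $\cG$ and all non-zero polynomials $f$ of
degree at most $n$ with values in $\cH\otimes\cG$. For $D=d$ we write $F_d$ and $\Fb_d$.
\end{defin}

Clearly $F_{d,D}\leq\Fb_{d,D}$.

\begin{rem}{\rm
The successful branch of a circuit with postselection is again a polynomial $f$, and the
above ratio is its fidelity conditioned on success. Conversely, every homogeneous $f$ of
degree $n$ is proportional to such a branch: prepare the Choi state of $V^{\otimes n}$,
apply a linear map, and teleport the input. For $D=d$ the proof of proposition
\ref{p-upper} shows that the supremum is attained at such an $f$.

All our lower bounds on $F_{d,D}$ are achieved at every $V$. Hence the results remain
true if the mean over $V$ is replaced by the minimum.}\stopl
\end{rem}

\section{Polynomial fractions and random words}\label{sec3}

\subsection{Balanced signatures}\label{ss31}

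\begin{prop}\label{p-bal}
If $|\nu|\leq-k\leq 0$, then $A_m(\nu)\leq A_m(\omega_k)$ for every $m\geq0$.
\end{prop}

The proof rests on a stochastic monotonicity for the addition of a box. A property of
the same kind for the removal of a box is due to Bufetov and Gorin \cite{BG}.

\medskip
\pf Recall that $\nu$ {\em dominates} $\mu$ if $|\nu|=|\mu|$ and all partial sums of
$\nu-\mu$ are non-negative. We first prove by induction on $m$ that
\begin{equation}\label{mono}
A_m(\nu)\leq A_m(\mu)\qquad\text{whenever $\nu$ dominates $\mu$}.
\end{equation}
The function $A_0$ is the indicator of the set of partitions, so the case $m=0$ follows
from $\nu_d\leq\mu_d$.

For the induction step we may assume that $\nu=\mu+e_s-e_t$ with $s<t$, because
comparable signatures are joined by a chain of such moves \cite[section I.1]{Mac}. The
Pieri rule and (\ref{weyl}) give
\begin{equation}\label{pieri}
A_m(\nu)=\sum_{i=1}^d q_i(\nu)\,A_{m-1}(\nu+e_i),\qquad
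q_i(\nu):=\frac1d\prod_{l\neq i}\Bigl(1+\frac1{x_i-x_l}\Bigr).
\end{equation}
The numbers $q_i(\nu)$ are non-negative and sum to one. They vanish when $\nu+e_i$ is
not a signature.

\begin{lem}
We have $q_i(\nu)\geq q_i(\mu)$ for $i<s$ and $q_i(\nu)\leq q_i(\mu)$ for $i>t$.
\end{lem}

\pf All factors in (\ref{pieri}) are non-negative, and only those with $l=s,t$ differ.
For $i<s$ these two factors are the values of $1+1/y$ at $y=x_i-x_s$ and $y=x_i-x_t$.
In passing from $\mu$ to $\nu$ the smaller argument decreases by one and the larger
increases by one. The product increases, since $1+1/y$ is log-convex for $y>0$.

For $i>t$ the factors are the values of $1-1/y$ at $y=x_t-x_i$ and $y=x_s-x_i$. The
arguments move apart in the same way, and $1-1/y$ is log-concave for $y\geq1$.\stopl

Merge the indices $s,\dots,t$ into a single point. By the lemma, on the resulting ordered
set the distribution $q(\nu)$ is stochastically smaller than $q(\mu)$. Hence there is a
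random pair $(i,j)$ with marginals $q(\nu)$ and $q(\mu)$ such that either $i\leq j$ or
$s\leq j<i\leq t$. In both cases the vector $e_s-e_t+e_i-e_j$ has non-negative partial
sums, so $\nu+e_i$ dominates $\mu+e_j$. The induction assumption and (\ref{pieri}) now
give (\ref{mono}).

Every signature of size $-l$ dominates $\omega_l$. It remains to check that
$A_m(\omega_l)$ does not increase with $l$:
\[
A_m(\omega_{l+1})\leq A_{m+1}(\omega_{l+1})
=\sum_i q_i(\omega_{l+1})\,A_m(\omega_{l+1}+e_i)\leq A_m(\omega_l).
\]
The first step holds because a polynomial representation stays polynomial after tensoring
with $\C^d$. The second step is (\ref{pieri}), and the third is (\ref{mono}).\stopp

\subsection{Single columns}\label{ss32}

Let $w$ be a uniformly random word of length $m$. We denote by $\Prob_\lambda$ and
$\E_\lambda$ the probability and the expectation conditioned on $\sh(w)=\lambda$.

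Given a signature $\nu$, choose $h\geq1$ such that $\nu+h$ is a partition. Let $z$ be the
reading word of a uniformly random tableau of shape $\nu+h$, independent of $w$. By
(W1)--(W3),
\begin{equation}\label{words}
a(\lambda,\nu)=\Prob_\lambda\bigl(wz\text{ contains $h$ disjoint full columns}\bigr).
\end{equation}

Let $J\in\{0,\dots,d\}$ be the largest number such that $d,d-1,\dots,d-J+1$ is a
subsequence of $w$. It is found by reading $w$ from left to right and waiting for the
next required letter. Until the full column is completed, each letter is the required one
with probability $1/d$, independently of the past. Therefore
\begin{equation}\label{binom}
J\ \text{ is distributed as }\ \min(B,d),\qquad B\sim\mathrm{Binomial}(m,1/d).
\end{equation}

Proposition \ref{p-bal} concerns an average over $\lambda$. For $k=1$ it holds for each
$\lambda$ separately.

\begin{prop}\label{p-col}
Let $\lambda\vdash m$.

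\noindent{\rm(a)} For $1\leq k\leq d$ we have
$a(\lambda,\omega_k)=\E_\lambda\binom Jk\big/\binom dk$.

\noindent{\rm(b)} For every signature $\nu$ with $|\nu|<0$,
\begin{equation}\label{prod}
a(\lambda,\nu)\ \leq\ a(\lambda,\omega_1)
=1-\prod_{\square\in\lambda}\Bigl(1-\frac1{(d+c(\square))^2}\Bigr).
\end{equation}
\end{prop}

\pf A full column in $wz$ takes at most $J$ letters from $w$. Hence it takes all the
letters $1,\dots,d-J$ from $z$.

(a) We apply (\ref{words}) with $h=1$. By (\ref{omega}), $z$ is the decreasing word which
omits a uniformly random set of $k$ letters. The word $wz$ contains a full column exactly
when all omitted letters are among the $J$ largest ones. Given $w$, this has probability
$\binom Jk/\binom dk$.

(b) The event in (\ref{words}) implies that each of the letters $1,\dots,d-J$ occurs in
$z$ at least $h$ times. The word $z$ has length $hd+|\nu|<hd$, so some letter occurs in it
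fewer than $h$ times. Choose one such letter uniformly at random. Schur polynomials are
symmetric, so the chosen letter is uniformly distributed in $\{1,\dots,d\}$. It is also
independent of $w$. On our event it exceeds $d-J$, whence
\[
a(\lambda,\nu)\leq\E_\lambda J/d=a(\lambda,\omega_1).
\]

We turn to the product formula. If $\lambda_d\geq1$, then $a(\lambda,\omega_1)=1$, and the
product vanishes because $\lambda$ has a box of content $1-d$. If $\lambda_d=0$, the only
non-polynomial constituent of $S_\lambda\otimes(\C^d)^*$ is $S_{\lambda-e_d}$. By
(\ref{weyl}),
\[
1-a(\lambda,\omega_1)=\frac{d_{\lambda-e_d}}{d\,d_\lambda}
=\frac1d\prod_{i<d}\Bigl(1+\frac1{x_i}\Bigr),\qquad x_i=\lambda_i+d-i .
\]
The right hand side equals $1$ for the empty diagram. The addition of a box in row $i$
changes $x_i$ from $y-1$ to $y$, where $y=d+c(\square)$. This multiplies the right hand
side by $1-y^{-2}$.\stopp

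\subsection{Many columns}\label{ss33}

Consider an infinite word with independent uniform letters. Let $\tau_h$ be the length of
its shortest initial segment containing $h$ disjoint full columns. By (W1) and (W3),
\begin{equation}\label{tau}
A_m(\omega_{hd})=\sum_{\lambda\vdash m,\ \lambda_d\geq h}p_\lambda=\Prob(\tau_h\leq m).
\end{equation}
We estimate $\tau_h$ through the known relation between random words and queues in tandem
\cite{OC}.

Let $\sigma$ be the largest singular value of a $d\times h$ matrix with independent
standard complex Gaussian entries. We use the following published results.

\begin{enumerate}
\item[(G1)] Place independent exponential weights of mean one in a $d\times h$ array. The
largest weight of a monotone lattice path between opposite corners is distributed as
$\sigma^2$ \cite[proposition 1.4]{Jo}.
\item[(G2)] If $d,h\to\infty$ at arbitrary relative rates, then
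\[
(dh)^{1/6}(\sqrt d+\sqrt h)^{-4/3}\bigl(\sigma^2-(\sqrt d+\sqrt h)^2\bigr)
\]
converges in distribution to the GUE Tracy--Widom law \cite[theorem 1.4]{RRV}.
\item[(G3)] A $1$-Lipschitz function of a standard complex Gaussian vector deviates from
its mean by at least $y$ with probability at most $2e^{-y^2}$ \cite{Le}.
\end{enumerate}

\begin{prop}\label{p-tau}
For all $h\geq1$ and $y\geq0$,
\begin{equation}\label{tail}
\Prob\bigl(|\sqrt{\tau_h}-d-\sqrt{dh}\,|\geq y\sqrt d\,\bigr)\leq Ce^{-y^2/C}.
\end{equation}
Put $\rho(d,h):=\frac12\sqrt d\,(d^{-1/2}+h^{-1/2})^{1/3}$. If $d,h\to\infty$, then
$(\sqrt{\tau_h}-d-\sqrt{dh})/\rho(d,h)$ converges in distribution to the GUE Tracy--Widom
law.
\end{prop}

\pf Let the $d$ letters arrive according to independent Poisson processes of rate one.
Put $t(i,0)=t(0,j)=0$. Let $t(i,j)$ be the first arrival of the letter $d+1-i$ after the
time $\max(t(i-1,j),t(i,j-1))$. The times $t(i,j)$ with $j\leq h$ form $h$ disjoint full
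columns.

Conversely, take any $h$ disjoint full columns. Let $t'(i,j)$ be the $j$-th smallest time
at which they use the letter $d+1-i$. Then $t'$ is strictly increasing in both arguments,
and $t\leq t'$ by induction. Hence $t(d,h)$ is the time of the $\tau_h$-th arrival.

By the memoryless property, the waiting times in the definition of $t(i,j)$ are independent
exponential variables of mean one. So $t(d,h)$ is the path weight from (G1), and we may
write $t(d,h)=\sigma^2$. The arrival times are independent of the word. Given $\tau_h$, the
variable $\sqrt d\,\sigma$ is therefore distributed as the norm of a standard complex
Gaussian vector of dimension $\tau_h$. By (G3),
\begin{equation}\label{depois}
\Prob\bigl(|\sqrt d\,\sigma-\sqrt{\tau_h}|\geq y\bigr)\leq Ce^{-y^2/C}.
\end{equation}
Taking the square root in (G2), we see that $\sqrt d\,(\sigma-\sqrt d-\sqrt h)/\rho(d,h)$
has the Tracy--Widom limit. Since $\rho(d,h)\geq d^{1/3}/2\to\infty$, the second assertion
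follows from (\ref{depois}).

The singular value $\sigma$ is a $1$-Lipschitz function of the matrix. In view of (G3) and
(\ref{depois}), the bound (\ref{tail}) follows once we know that $\E\sigma-\sqrt d-\sqrt h$
is bounded uniformly in $d,h$. By (G3), it suffices to show that every sequence of pairs
$(d,h)$ has a subsequence along which $\sigma-\sqrt d-\sqrt h$ is bounded in probability.
If $\min(d,h)\to\infty$, this follows from (G2). If $\min(d,h)$ is constant, put
$M=\max(d,h)$. The smaller Gram matrix has a fixed size and differs from $M\cdot I$ by
$O(\sqrt M)$ in probability, so $\sigma-\sqrt M$ is bounded in probability.\stopp

\section{Optimal cloning}\label{sec4}

We first relate the fidelities to the polynomial fractions, from above in subsection
\ref{ss41} and from below in subsection \ref{ss42}. For unitary gates this is a variant of
the reductions in \cite{BDPS,AQS}, and we give direct proofs. The remaining subsections
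combine these relations with the results of section \ref{sec3}.

\subsection{Upper bounds for unitary gates}\label{ss41}

In this subsection $D=d$. We denote by $u_\nu$ the function
$U\mapsto S_\nu(U)\in\End(S_\nu)$. Its values are unit vectors.

\begin{prop}\label{p-upper}
{\rm(a)} We have $\Fb_d(n,k)=A_m(\omega_k)$.

\noindent{\rm(b)} Let $\lambda\vdash m$, and let $f$ be a polynomial of degree at most $n$
with values in $\End(S_\lambda)\otimes\cG$. Then
$\|\langle u_\lambda,f\rangle\|^2\leq a(\lambda,\omega_1)\,\|f\|^2$.

\noindent{\rm(c)} We have
$F_d(n,k)\leq\bigl(\sum_{\lambda\vdash m}p_\lambda\sqrt{a(\lambda,\omega_1)}\,\bigr)^2$.
\end{prop}

\pf By the Peter--Weyl theorem, $L^2(U(d))$ is the orthogonal sum of the spaces of matrix
elements of the representations $S_\nu$. These spaces are irreducible and pairwise
inequivalent under two-sided translations. We write $g=\sum_\nu g_\nu$ for the
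corresponding decomposition of a function. The polynomials of degree at most $n$ form the
sum of the spaces labelled by partitions of size at most $n$. Let $\Pi$ be the orthogonal
projector onto them.

\begin{lem}\label{l-pw}
For $\lambda\vdash m$ and any square integrable function $g$ with values in $\cG$,
\[
\|\Pi(u_\lambda\otimes g)\|^2=\sum_{|\nu|\leq-k}a(\lambda,\nu)\,\|g_\nu\|^2 .
\]
\end{lem}

\pf It suffices to consider scalar $g$. Two-sided translations commute with $\Pi$ and
change $u_\lambda$ by a constant unitary transformation of $\End(S_\lambda)$. So the left
hand side is an invariant Hermitian form in $g$. By Schur's lemma it equals
$\sum_\nu\gamma_\nu\|g_\nu\|^2$ for some numbers $\gamma_\nu$.

Summation over the matrix elements of $u_\nu$ gives
$\gamma_\nu=\|\Pi(u_\lambda\otimes u_\nu)\|^2$. The $\kappa$-isotypic block of
$u_\lambda\otimes u_\nu$ has squared norm $\pi(\kappa|\lambda,\nu)$. It survives the
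projection exactly when $\kappa_d\geq0$ and $|\kappa|=m+|\nu|\leq n$.\stopl

Let $j_\lambda:\End(S_\lambda)\to\cH$ be the isometric embedding
$X\mapsto p_\lambda^{-1/2}X\otimes I_{[\lambda]}$. These embeddings have orthogonal ranges,
and $v=\sum_\lambda\sqrt{p_\lambda}\;j_\lambda u_\lambda$.

(a) The number $\Fb_d(n,k)$ is the squared norm of the operator
$f\mapsto\langle v,f\rangle$ on polynomials of degree at most $n$. Its adjoint is
$g\mapsto\Pi(v\otimes g)$. By lemma \ref{l-pw},
\[
\|\Pi(v\otimes g)\|^2=\sum_{|\nu|\leq-k}A_m(\nu)\,\|g_\nu\|^2 .
\]
The largest coefficient is $A_m(\omega_k)$ by proposition \ref{p-bal}.

(b) In the same way, the squared norm of $f\mapsto\langle u_\lambda,f\rangle$ equals
$\sup_{|\nu|\leq-k}a(\lambda,\nu)$. Now apply (\ref{prod}).

(c) Let $f$ come from a cloner and put $f_\lambda:=j_\lambda^\dagger f$. The operators in
the range of $j_\lambda$ do not change under right multiplication by $Q_\lambda$. Since
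$f(U)$ is an isometry, $|f_\lambda|\leq|fQ_\lambda|=\sqrt{p_\lambda}$. Therefore, by (b),
\[
\|\langle v,f\rangle\|\leq\sum_\lambda\sqrt{p_\lambda}\,\|\langle u_\lambda,f_\lambda\rangle\|
\leq\sum_\lambda p_\lambda\sqrt{a(\lambda,\omega_1)} .
\]
This completes the proof.\stopp

\subsection{Parallel cloners}\label{ss42}

Now $D\geq d$ is arbitrary. Put $\alpha:=\alpha_k$, and for $\lambda\vdash m$ define
\begin{equation}\label{b}
b(\lambda):=\sum_{\kappa\vdash n}\frac{N^\lambda_{\kappa\alpha}\,D_\kappa}{d_\alpha D_\lambda}
=\sum_{\kappa\vdash n,\ \kappa\subset\lambda}\pi(\kappa|\lambda,\omega_k)
\prod_{\square\in\lambda/\kappa}\frac{d+c(\square)}{D+c(\square)} .
\end{equation}
The second expression follows from (\ref{hook}) and from the equality
$N^\lambda_{\kappa\alpha}=N^\kappa_{\lambda\,\omega_k}$. For $D=d$ it reduces to
$b(\lambda)=a(\lambda,\omega_k)$.

\begin{prop}\label{p-lower}
There are a cloner with $n$ parallel uncontrolled queries and linear functionals
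$\varphi_V$ on $\cG$ of norm one such that
\begin{equation}\label{kraus}
(I\otimes\varphi_V)\,f(V)=V^{\otimes m}\sum_{\lambda\vdash m}\sqrt{b(\lambda)}\;Q_\lambda
\end{equation}
for all $V$. In particular, its fidelity at every $V$ is at least
$\bigl(\sum_\lambda p_\lambda\sqrt{b(\lambda)}\,\bigr)^2$.
\end{prop}

\pf The cloner keeps the label $\lambda$ and the factor $[\lambda]$ coherently in its memory
and uses them to place the output in $(\C^D)^{\otimes m}$. If $b(\lambda)=0$, it sends all
its registers to a separate summand of $\cG$, on which $\varphi_V$ vanishes, and outputs a
fixed state. It remains to describe its action on $S_\lambda(\C^d)$ when $b(\lambda)>0$.

For each $\kappa\vdash n$ choose $N^\lambda_{\kappa\alpha}$ isometric intertwiners
$S_\lambda(\C^D)\to S_\kappa(\C^D)\otimes S_\alpha(\C^D)$ with orthogonal ranges. Denote all
these maps by $\iota_\xi$, and let $\kappa(\xi)$ be the partition belonging to the index
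$\xi$. Intertwiners of polynomial representations commute with the action of all linear
maps of $\C^D$. Hence $\iota_\xi$ restricts to the corresponding spaces built on
$\C^d\subset\C^D$, and
\begin{equation}\label{nat}
\bigl(S_{\kappa(\xi)}(V)\otimes S_\alpha(V)\bigr)\,\iota_\xi=\iota_\xi\,S_\lambda(V).
\end{equation}
Put $\beta_\xi:=(D_{\kappa(\xi)}/D_\lambda)^{1/2}$ and
$\beta:=(\sum_\xi\beta_\xi^2)^{1/2}=\sqrt{d_\alpha b(\lambda)}$. The cloner performs three
steps.

First, it applies the isometry
\[
x\ \mapsto\ \bigoplus_\xi\frac{\beta_\xi}{\beta}\,\iota_\xi x\ \in\
\Bigl(\bigoplus_\xi S_{\kappa(\xi)}(\C^d)\Bigr)\otimes S_\alpha(\C^d).
\]

Second, it applies $\bigoplus_\xi S_{\kappa(\xi)}(V)$ to the first factor. This takes $n$
parallel queries, because each $S_{\kappa(\xi)}$ is a direct summand of the $n$-th tensor
power.

Third, it applies to the first factor the map
\[
(y_\xi)\ \mapsto\ \sum_\xi\beta_\xi\sum_e\iota_\xi^\dagger(y_\xi\otimes e)\otimes\bar e\ \in\
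S_\lambda(\C^D)\otimes\overline{S_\alpha(\C^D)},
\]
where $e$ runs over an orthonormal basis of $S_\alpha(\C^D)$. This map is an isometry by
Schur's lemma. Indeed, the $(\xi,\eta)$ block of its Gram operator is a $U(D)$-intertwiner,
and for $\kappa(\xi)=\kappa(\eta)$ the block has trace
$\beta_\xi^2\,\mathrm{tr}(\iota_\xi\iota_\eta^\dagger)=\delta_{\xi\eta}D_{\kappa(\xi)}$.

The discarded space is $\overline{S_\alpha(\C^D)}\otimes S_\alpha(\C^d)$, the same for all
$\lambda$. The functional
$\varphi_V(\bar e\otimes z):=d_\alpha^{-1/2}\langle e,S_\alpha(V)z\rangle$ on it has norm
one. Its application to the result of the three steps gives
\[
\sum_\xi\frac{\beta_\xi^2}{\beta\sqrt{d_\alpha}}\;\iota_\xi^\dagger
\bigl(S_{\kappa(\xi)}(V)\otimes S_\alpha(V)\bigr)\iota_\xi\,x
=\frac{\beta}{\sqrt{d_\alpha}}\,S_\lambda(V)x=\sqrt{b(\lambda)}\,S_\lambda(V)x ,
\]
where we used (\ref{nat}). This is (\ref{kraus}). The bound on the fidelity follows by taking
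the inner product with $v$.\stopp

\begin{rem}{\rm
For $D=d$ this circuit is of the general form given in \cite{BDPS}. If also $d$ divides $k$,
it removes $k/d$ full columns from $\lambda$, which is the mechanism of \cite{CYH}. For $d=1$
the third step would be Werner's cloner \cite{W}. A related circuit for the complex
conjugation of isometries appears in \cite{YM}.}\stopl
\end{rem}

\subsection{Cloning of unitary gates}\label{ss43}

\begin{theor}\label{th-exact}
{\rm(a)} For all $n$ and $d$,
\begin{equation}\label{exact1}
F_d(n,1)=\Biggl(\,\sum_{\lambda\vdash n+1}p_\lambda
\sqrt{1-\prod_{\square\in\lambda}\Bigl(1-\frac1{(d+c(\square))^2}\Bigr)}\ \Biggr)^{2}.
\end{equation}

\noindent{\rm(b)} Write $k=hd-j$ with $0\leq j<d$. Then $\Fb_d(n,k)$ is the probability that
a uniformly random word of length $m$, followed by an independent uniformly random strictly
decreasing word of length $j$, contains $h$ disjoint full columns. For $k\leq d$ this gives
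\begin{equation}\label{exact2}
\Fb_d(n,k)=\E\binom{\min(B,d)}{k}\Big/\binom dk,\qquad B\sim\mathrm{Binomial}(m,1/d).
\end{equation}
For all $k$ we have $\Fb_d(n,k)^2\leq F_d(n,k)\leq\Fb_d(n,k)$.

\medskip\noindent{\rm(c)} Both $F_d(n,k)$ and $\Fb_d(n,k)$ differ from $\min(1,m/d^2)^k$ by
at most $5k/\sqrt d$.
\end{theor}

\pf (a) For $k=1$ the bounds of propositions \ref{p-upper}(c) and \ref{p-lower} coincide. It
remains to substitute (\ref{prod}).

(b) The formulas follow from proposition \ref{p-upper}(a) together with (\ref{omega}),
(\ref{words}), (\ref{binom}) and proposition \ref{p-col}(a). The lower bound on $F_d$ follows
from proposition \ref{p-lower}, since $\sqrt a\geq a$ for $0\leq a\leq1$.

(c) We may assume that $k\leq\sqrt d$. Put $\theta:=\min(1,m/d^2)$. By (\ref{binom}),
\[
\E\bigl(\sqrt J-\sqrt{d\theta}\,\bigr)^2\leq\E\bigl(\sqrt B-\sqrt{m/d}\,\bigr)^2
\leq\frac{\mathrm{Var}\,B}{m/d}\leq1 .
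\]
Since $\sqrt J+\sqrt{d\theta}\leq2\sqrt d$, we obtain
\begin{equation}\label{conc}
\E\,|J/d-\theta|\leq2/\sqrt d .
\end{equation}
The variable $X:=\binom Jk/\binom dk$ is the product of the numbers $\max(J-i,0)/(d-i)$ for
$0\leq i<k$. The $i$-th factor lies in $[0,J/d]$ and differs from $J/d$ by at most $i/d$.
Hence
\[
\E\,|X-\theta^k|\leq\frac{k^2}{2d}+\frac{2k}{\sqrt d}\leq\frac{5k}{2\sqrt d}.
\]
We have $F_d\leq\Fb_d=\E X$. On the other hand,
\[
F_d\geq\Bigl(\sum_\lambda p_\lambda\sqrt{\E_\lambda X}\Bigr)^2\geq\bigl(\E\sqrt X\bigr)^2
\geq\E X-\E\bigl(\sqrt X-\theta^{k/2}\bigr)^2\geq\E X-\E\,|X-\theta^k| .
\]
The first inequality comes from propositions \ref{p-lower} and \ref{p-col}(a), and the second
from the concavity of the square root. In the third we bounded the variance of $\sqrt X$ by
its mean square deviation from a constant. The fourth is
$(\sqrt x-\sqrt y)^2\leq|x-y|$. The assertion follows.\stopp

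\begin{rem}{\rm
For $n=1$ the two diagrams in (\ref{exact1}) have $p_\lambda=(d\pm1)/2d$ and
$a(\lambda,\omega_1)=2/(d(d\pm1))$. The formula becomes $(d+\sqrt{d^2-1})/d^3$, which is the
result of \cite{CDP}.}\stopl
\end{rem}

We now allow $k$ to grow.

\begin{theor}\label{th-thr}
Put $\Delta:=\sqrt{n+k}-\sqrt k-d$, so that $\Delta=0$ exactly when $n=d^2+2d\sqrt k$.

\smallskip\noindent{\rm(a)} If $\Delta\geq0$, then $F_d(n,k)\geq1-Ce^{-\Delta^2/(Cd)}$. If
$\Delta\leq0$ and $k\geq d$, then $\Fb_d(n,k)\leq Ce^{-\Delta^2/(Cd)}$.

\smallskip\noindent{\rm(b)} Fix $0<\delta<1$, and let $d,k\to\infty$ at arbitrary relative
rates. Then both fidelities tend to $1$ if $n\geq(1+\delta)(d^2+2d\sqrt k)$, and both tend to
$0$ if $n\leq(1-\delta)(d^2+2d\sqrt k)$.

\smallskip\noindent{\rm(c)} Let $d\to\infty$, $k/d\to\infty$ and $\Delta/\rho(d,k/d)\to x$.
Then $\Fb_d(n,k)$ tends to the value at $x$ of the GUE Tracy--Widom distribution function.
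\end{theor}

\pf Put $h_-:=\lfloor k/d\rfloor$ and $h_+:=\lceil k/d\rceil$. Propositions \ref{p-upper}(a)
and \ref{p-bal}, together with (\ref{tau}), give
\begin{equation}\label{sand}
\Prob(\tau_{h_+}\leq m)\leq\Fb_d(n,k)\leq\Prob(\tau_{h_-}\leq m).
\end{equation}
Also $|\sqrt{dh_\pm}-\sqrt k|\leq\min(\sqrt d,\ d/\sqrt k)$.

(a) For $|\Delta|\leq2\sqrt d$ the bounds hold with a large enough $C$. Otherwise apply
(\ref{tail}) with $y=|\Delta|/\sqrt d-1$ to (\ref{sand}), and use $F_d\geq\Fb_d^{\,2}$.

(b) In the first case $m\geq(\sqrt k+d\sqrt{1+\delta})^2$, and in the second case
$m\leq(\sqrt k+d\sqrt{1-\delta})^2$. So $\Delta/\sqrt d$ tends to $+\infty$, respectively to
$-\infty$, and (a) applies unless we are in the second case with $k<d$. In that situation
$m/d^2\leq1-\delta+o(1)$. By (\ref{exact2}),
\[
\Fb_d(n,k)\leq\E\,(J/d)^k\leq(1-\delta/2)^k+\Prob(J/d>1-\delta/2).
\]
This tends to zero by (\ref{conc}), whose derivation is valid for every $m$.

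(c) We have $\rho(d,k/d)\geq\frac12\sqrt d\,(k/d)^{-1/6}$, so $d/\sqrt k=o(\rho(d,k/d))$.
Moreover $\rho(d,h_\pm)/\rho(d,k/d)\to1$. By proposition \ref{p-tau}, both sides of
(\ref{sand}) have the stated limit.\stopp

\subsection{Cloning on the worst input}\label{ss44}

The entanglement fidelity gives little weight to atypical diagrams $\lambda$. If the input is
chosen adversarially, the one-row diagram becomes an obstruction which no number of queries
can remove. The lower bound on the error in \cite{SGKS} vanishes as $k/n\to0$, whereas the
bound below does not depend on $n$ or $k$. An obstruction of this type for complex conjugation
was found in \cite{AQS}.

\begin{theor}\label{th-diam}
{\rm(a)} Let $k=1$. The largest fidelity that a cloner can guarantee for all $U\in U(d)$ and
all pure input states, possibly entangled with a reference, equals
\[
\frac{n+1}{d\,(n+d)} .
\]

\noindent{\rm(b)} Let $d'\geq2$ and $r\geq d/d'$ be integers. For all $n,k$ and every circuit
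$\mathcal C$ with $n$ queries there is a channel $\Phi$ from $\C^d$ to $\C^{d'}$ of Kraus rank
at most $r$ such that
\[
\tfrac12\bigl\|\mathcal C(\Phi)-\Phi^{\otimes(n+k)}\bigr\|_\diamond>1-\frac1{\min(d,d')} .
\]
\end{theor}

\pf (a) The only polynomial constituent of $S_{(m)}\otimes(\C^d)^*$ is $S_{(m-1)}$. Hence
\begin{equation}\label{row}
a\bigl((m),\omega_1\bigr)=\frac{d_{(m-1)}}{d\,d_{(m)}}=\frac{m}{d\,(m+d-1)}<\frac1d .
\end{equation}
Feed the cloner with half of a maximally entangled state on the symmetric subspace $S_{(m)}$.
The ideal output is $u_{(m)}$. The projection of the actual purified output to
$\End(S_{(m)})\otimes\cG$ is a polynomial of degree at most $n$ and of norm at most one. By
proposition \ref{p-upper}(b), the mean fidelity is at most (\ref{row}). This argument is valid
for every $k\geq1$.

Conversely, by (\ref{kraus}) the cloner of proposition \ref{p-lower} has fidelity at least
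$\min_\lambda a(\lambda,\omega_1)$ on every input. If the boxes of $\lambda$ are listed row by
row, the $i$-th one has content at most $i-1$. By (\ref{prod}), the minimum is therefore
attained at $\lambda=(m)$.

(b) Put $d_0:=\min(d,d')$. Split $\C^d$ into $\lceil d/d'\rceil\leq r$ orthogonal subspaces of
dimensions at most $d'$, the first of which is $\C^{d_0}$. For each subspace take a Kraus
operator which embeds it isometrically in $\C^{d'}$ and vanishes on the others. Precomposing
the first operator with $U\in U(d_0)$, we obtain channels $\Phi_U$ of Kraus rank at most $r$.

The Stinespring isometry of $\Phi_U$ is affine in $U$. So the purified output of
$\mathcal C(\Phi_U)$ is a polynomial in $U$ of degree at most $n$. On $(\C^{d_0})^{\otimes m}$
the target channel acts as $U^{\otimes m}$ followed by a fixed isometry. The argument of (a),
in dimension $d_0$, gives a gate $U$ and an input for which the fidelity with the ideal pure
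output is less than $1/d_0$. The trace distance from a pure state is at least one minus the
fidelity.\stopp

\subsection{Cloning of isometries}\label{ss45}

For $D>d$ a full column is no longer free. The space $\Lambda^d\C^D$ has dimension greater
than one, and the vector $\Lambda^dV$ in it has to be cloned as a state. The next theorem
shows that the resulting linear cost cannot be avoided.

\begin{theor}\label{th-iso}
Let $D>d$.

\noindent{\rm(a)} For all $n$ and $k$,
\begin{equation}\label{iso-up}
\Fb_{d,D}(n,k)\leq\min\Bigl(\frac{n+k}{n+k+kd(D-d)}\,,\ \frac{n+1}{d^2}\Bigr).
\end{equation}

\noindent{\rm(b)} For $0<\varepsilon\leq1/2$, the least $n$ with $F_{d,D}(n,k)\geq1-\varepsilon$
is
\[
\Theta\Bigl(d^2+\frac{kd(D-d)}{\varepsilon}\Bigr),
\]
with absolute implied constants.

\smallskip\noindent{\rm(c)} If $n/(d^2+kd(D-d))\to\infty$, then
$1-F_{d,D}(n,k)=(1+o(1))\,kd(D-d)/n$.
\end{theor}

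\pf The first bound in (\ref{iso-up}) is the content of the following lemma, whose proof is an
argument of Bochner type.

\begin{lem}
Let $f$ be a polynomial of degree at most $n$ with values in $\cH\otimes\cG$, and put
$g:=\langle v,f\rangle$. Then
\[
\Bigl(1+\frac{kd(D-d)}m\Bigr)\|g\|^2\leq\|f\|^2 .
\]
\end{lem}

\pf We regard functions of $V$ as functions of $W\in U(D)$, with $V$ formed by the first $d$
columns of $W$. Differentiating the right translations and extending complex-linearly, we
obtain a representation $X\mapsto R_X$ of $\mathfrak{gl}_D(\C)$ on smooth functions. The
$L^2$-adjoint of $R_X$ is $R_{X^\dagger}$, and
\begin{equation}\label{leib}
R_X\langle v,f\rangle=\langle v,R_Xf\rangle-\langle R_{X^\dagger}v,f\rangle .
\end{equation}
On polynomials, $R_X$ is the derivative in the direction $WX$. We write $R_{il}$ for the
operator belonging to the matrix unit $E_{il}$.

Let $i\leq d<l$. The first $d$ columns of $WE_{il}$ vanish, so $R_{il}f=0$. By (\ref{leib}),
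$R_{il}\,g=-\langle v_{li},f\rangle$, where
\[
v_{li}:=R_{li}v=\sum_{j=1}^mV^{\otimes(j-1)}\otimes We_le_i^\dagger\otimes V^{\otimes(m-j)} .
\]
The maps $We_le_i^\dagger$ are orthogonal to $V$ and to each other, and have squared norm
$1/d$. Hence, at each point, the vectors $v$ and $v_{li}$ are mutually orthogonal and
$|v_{li}|^2=m/d$. Integrating Bessel's inequality, we get
\begin{equation}\label{bessel}
\|g\|^2+\frac dm\sum_{i\leq d<l}\|R_{il}\,g\|^2\leq\|f\|^2 .
\end{equation}
On the other hand, with $(\cdot,\cdot)$ denoting the $L^2$ inner product,
\begin{align*}
\sum_{i\leq d<l}\|R_{il}\,g\|^2
&\geq\sum_{i\leq d<l}\bigl(\|R_{il}\,g\|^2-\|R_{li}\,g\|^2\bigr)
=\sum_{i\leq d<l}\bigl(g,(R_{ll}-R_{ii})g\bigr)\\
&=-(D-d)\Bigl(g,\sum_{i\leq d}R_{ii}\,g\Bigr)\ \geq\ k(D-d)\,\|g\|^2 .
\end{align*}
The first equality is the commutation relation $[R_{li},R_{il}]=R_{ll}-R_{ii}$. The second
holds because $g$ does not depend on the $l$-th column of $W$. For the last inequality, split
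$f$ into homogeneous parts $f_j$ of degrees $j\leq n$. By (\ref{leib}), $\langle v,f_j\rangle$
is an eigenfunction of the self-adjoint operator $\sum_{i\leq d}R_{ii}$ with eigenvalue
$j-m\leq-k$. Substitution into (\ref{bessel}) proves the lemma.\stopl

(a) It remains to prove the second bound. Write $V=V_0U$ with $V_0$ uniformly distributed and
$U$ an independent Haar element of $U(d)$. For fixed $V_0$ we have
\[
\langle v(V_0U),f(V_0U)\rangle=\langle U^{\otimes m},(V_0^\dagger)^{\otimes m}f(V_0U)\rangle .
\]
Integrating first over $U$, we find $\Fb_{d,D}(n,k)\leq\Fb_d(n,k)$. Next,
$\Fb_d(n,k)\leq\Fb_d(n,1)$, because the last $k-1$ tensor factors of $\cH$ can be counted as a
part of $\cG$. Finally, $\Fb_d(n,1)\leq(n+1)/d^2$ by (\ref{exact2}).

\smallskip
For (b) and (c) we need a lower bound on the fidelity. Put $s:=\lceil k/d\rceil$, and let
$h\geq1$ be an integer. Suppose that $\lambda_d\geq s+h$. Since $\omega_k+s$ is a partition,
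every constituent $S_\kappa$ of $S_\lambda\otimes S_{\omega_k}$ has
$\kappa_d\geq\lambda_d-s\geq h$. So all constituents are polynomial, and $d+c(\square)>h$ for
every box of $\lambda/\kappa$. By (\ref{b}),
\[
b(\lambda)\geq\Bigl(1+\frac{D-d}h\Bigr)^{-k}\geq1-\frac{k(D-d)}h .
\]
Proposition \ref{p-lower} and (\ref{tau}) now give
\begin{equation}\label{iso-low}
1-F_{d,D}(n,k)\leq\frac{k(D-d)}h+2\,\Prob(\tau_{s+h}>m).
\end{equation}

(b) Suppose that the fidelity is at least $1-\varepsilon$. Since $d\geq2$ and
$\varepsilon\leq1/2$, the two bounds in (\ref{iso-up}) give $n\geq kd(D-d)/(4\varepsilon)$ and
$n\geq d^2/4$.

Conversely, take $h=\lceil2k(D-d)/\varepsilon\rceil$ in (\ref{iso-low}). Then $s\leq h$ and
$\log(1/\varepsilon)\leq h$. By (\ref{tail}), $\Prob(\tau_{2h}>m)\leq\varepsilon/4$ as soon as
$n\geq C(d^2+dh)$. The right hand side of (\ref{iso-low}) is then at most $\varepsilon$.

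\smallskip
(c) The lower bound on $1-F_{d,D}$ follows from (\ref{iso-up}). For the upper bound fix
$0<\delta<1$ and take $h=\lfloor(1-\delta)m/d\rfloor-s$. The assumption implies
$m/d^2\to\infty$ and $k=o(n)$, so $h=(1-\delta+o(1))\,n/d$. Eventually
$\sqrt m-d-\sqrt{d(s+h)}\geq\delta\sqrt m/4$, and (\ref{tail}) gives
\[
\Prob(\tau_{s+h}>m)\leq Ce^{-\delta^2m/(Cd)}=o(d/n).
\]
Substitute this into (\ref{iso-low}) and let $\delta$ tend to zero.\stopp

\begin{rem}{\rm
By theorems \ref{th-exact}, \ref{th-thr} and \ref{th-iso}, one additional use at a fixed
infidelity $\varepsilon\leq1/2$ costs $\Theta(dD)$ queries for all $D\geq d$. This is the order
of the cost of learning the isometry to a fixed small accuracy \cite{GMZFL}. Thus, for Kraus
rank one, cloning in the entanglement fidelity is as hard as learning. In the diamond distance
it is impossible, by theorem \ref{th-diam}, although learning is possible.}\stopl
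\end{rem}

Our cloners make parallel queries, so they extend to arbitrary channels.

\begin{cor}
Consider the channels $\Phi$ from $\C^d$ to $\C^{d'}$ of Kraus rank at most $r$, where
$d/d'\leq r\leq dd'$. Measure the quality of cloning by the fidelity of the Choi states, and let
$0<\varepsilon\leq1/2$. If $rd'>d$, then $O(d^2+kd(rd'-d)/\varepsilon)$ queries suffice for
fidelity $1-\varepsilon$. If $rd'=d$ and $\Delta\geq0$, then fidelity $1-Ce^{-\Delta^2/(Cd)}$ is
achievable.
\end{cor}

\pf By \cite[theorem 1]{GMZFL}, a fixed encoder and decoder convert $n$ parallel queries to
$\Phi$ into $n$ parallel queries to one randomly chosen Stinespring isometry
$V:\C^d\to\C^{d'}\otimes\C^r$ of $\Phi$. Apply the cloner of proposition \ref{p-lower} with
$D=rd'$ and trace out the $m$ environments. The lower bounds of theorems \ref{th-thr}(a) and
\ref{th-iso}(b) were proved for this cloner and hold at every $V$. The fidelity does not decrease
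under a partial trace and is concave in each argument, so the bounds carry over to
$\Phi$.\stopp

We do not know whether these bounds are optimal for $r>1$.

\begin{thebibliography}{GMZFL}

\bibitem[AQS]{AQS} R. Adhikari, M. T. Quintino and M. Studzi\'nski, {\em Optimal quantum circuits
for multi-copy unitary complex conjugation}. arXiv:2612.18264.

\bibitem[BBCMW]{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, {\em Quantum lower
bounds by polynomials}. J. ACM {\bf 48} (2001) 778--797.

\bibitem[BDPS]{BDPS} A. Bisio, G. M. D'Ariano, P. Perinotti and M. Sedl\'ak, {\em Optimal
processing of reversible quantum channels}. Phys. Lett. A {\bf 378} (2014) 1797;
arXiv:1308.3254.

\bibitem[BG]{BG} A. Bufetov and V. Gorin, {\em Stochastic monotonicity in Young graph and Thoma
theorem}. Int. Math. Res. Not. (2015); arXiv:1411.3307.

\bibitem[CDP]{CDP} G. Chiribella, G. M. D'Ariano and P. Perinotti, {\em Optimal cloning of unitary
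transformations}. Phys. Rev. Lett. {\bf 101} (2008) 180504; arXiv:0804.0129.

\bibitem[CGOYZ]{CGOYZ} K. Chen, F. Girardi, A. Oufkir, N. Yu and Z. Zhang, {\em Quantum channel
tomography: optimal bounds and a Heisenberg-to-classical phase transition}. arXiv:2604.17369.

\bibitem[CYH]{CYH} G. Chiribella, Y. Yang and C. Huang, {\em Universal superreplication of unitary
gates}. Phys. Rev. Lett. {\bf 114} (2015) 120504; arXiv:1412.1349.

\bibitem[DSS]{DSS} W. D\"ur, P. Sekatski and M. Skotiniotis, {\em Deterministic superreplication of
one-parameter unitary transformations}. Phys. Rev. Lett. {\bf 114} (2015) 120503;
arXiv:1410.6008.

\bibitem[FGSS]{FGSS} M. Fanizza, D. Grinko, T. Scharnhorst and J. Spilecki, {\em Optimal cloning of
mixed states}. arXiv:2608.27298.

\bibitem[Fu]{Fu} W. Fulton, {\em Young Tableaux}. Cambridge University Press, 1997.

\bibitem[GMZFL]{GMZFL} F. Girardi, F. A. Mele, H. Zhao, M. Fanizza and L. Lami, {\em Random
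Stinespring superchannel: converting channel queries into dilation isometry queries}.
arXiv:2512.20599.

\bibitem[Gr]{Gr} C. Greene, {\em An extension of Schensted's theorem}. Adv. Math. {\bf 14} (1974)
254--265.

\bibitem[Jo]{Jo} K. Johansson, {\em Shape fluctuations and random matrices}. Comm. Math. Phys.
{\bf 209} (2000) 437--476.

\bibitem[JSO]{JSO} S. Jeon, V. Sohn and C. Oh, {\em Optimal copy complexity of quantum state
cloning}. arXiv:2608.24484.

\bibitem[Le]{Le} M. Ledoux, {\em The Concentration of Measure Phenomenon}. American Mathematical
Society, 2001.

\bibitem[Mac]{Mac} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, 2nd edition.
Oxford University Press, 1995.

\bibitem[MSM]{MSM} J. Miyazaki, A. Soeda and M. Murao, {\em Complex conjugation supermap of unitary
quantum maps and its universal implementation protocol}. Phys. Rev. Research {\bf 1} (2019) 013007.

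\bibitem[OC]{OC} N. O'Connell, {\em A path-transformation for random walks and the
Robinson--Schensted correspondence}. Trans. Amer. Math. Soc. {\bf 355} (2003) 3669--3697.

\bibitem[RRV]{RRV} J. Ram\'{\i}rez, B. Rider and B. Vir\'ag, {\em Beta ensembles, stochastic Airy
spectrum, and a diffusion}. J. Amer. Math. Soc. {\bf 24} (2011) 919--944.

\bibitem[SGKS]{SGKS} P. Sekatski, Y. Guryanova, N. B. T. Kothakonda and M. Skotiniotis, {\em Cloning
quantum channels}. arXiv:2509.08059.

\bibitem[W]{W} R. F. Werner, {\em Optimal cloning of pure states}. Phys. Rev. A {\bf 58} (1998) 1827.

\bibitem[WZ]{WZ} W. K. Wootters and W. H. Zurek, {\em A single quantum cannot be cloned}. Nature
{\bf 299} (1982) 802--803.

\bibitem[YM]{YM} S. Yoshida and M. Murao, {\em Optimal complex conjugation of unknown isometry
channels}. arXiv:2607.29054.

\end{thebibliography}

\end{document}
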